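\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C P}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Poincar\'e recurrence for short families of Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagrangian Poincar\'e recurrence is false in dimension four, and a Lagrangian torus in $S^2\times S^2$ can have infinitely many disjoint Hamiltonian images. We prove that in $S^2\times S^2$ and $\CP^2$ both phenomena disappear once the torus is replaced by an arbitrarily short one-parameter family of tori with constant minimal disk area. Such a family has no volume, but if its width is $\eps$ and its disk area is $\lambda$, then it has at most $16\vol(X)/(\lambda\eps)$ disjoint images. There is no assumption on the size, rationality or isotopy class of the tori, and the order $1/\eps$ is optimal. The main tool is a sharp inequality between area and Maslov index for symplectic surfaces of any genus with boundary on Lagrangian tori.
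\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Throughout, $(X,\omega)$ is $S^2\times S^2$ or $\CP^2$ with an arbitrary symplectic form, and $\vol(X)=\frac12\int_X\omega^2$. The \emph{packing number} $\#_P(Y)$ of a subset $Y\subset X$ is the supremum of the number of pairwise disjoint Hamiltonian images of $Y$. If it is finite, then $Y$ returns to itself under every Hamiltonian diffeomorphism.

Ginzburg and Viterbo conjectured that closed Lagrangians always return, although they have no volume, see \cite{GG18}. This was disproved by Bro\'ci\'c--Shelukhin \cite{BS24} in dimensions at least six and by Schmitz \cite{Sch24} in dimension four. Brendel--Kim \cite{BK25} showed that almost every split torus in a non-monotone $S^2\times S^2$ has infinite packing number. Their disjoint copies arise by sliding the torus in a direction which keeps the area of its smallest disk constant. We prove that recurrence is restored as soon as an arbitrarily small slide of this kind is allowed.

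\begin{definition}
For a Lagrangian torus $L\subset X$, let $\Psi(L)$ be the least area of an embedded symplectic disk of Maslov index two which meets $L$ precisely along its boundary.
\end{definition}

We will see that this minimum exists. It is a geometric version of the invariant $\Psi$ of Shelukhin--Tonkonog--Vianna \cite{STV24}. For a toric fibre, it is the integral affine distance to the boundary of the moment polytope. We use coordinates $(q,p)\in\R^2/\Z^2\times\R^2$ on $T^*T^2$, with symplectic form $dp\wedge dq$.

\begin{definition}
A \emph{slab of width $\eps$} is the image $Y\subset X$ of $T^2\times[0,\eps]\times\{0\}$ under a symplectic embedding of a neighbourhood of this set in $T^*T^2$. It is the union of the Lagrangian tori $L_s=\{p=(s,0)\}$. We call $Y$ a \emph{level slab of height $\lambda$} if $\Psi(L_s)=\lambda$ for all $s\in[0,\eps]$.
\end{definition}

The basic example is the product of an annulus of area $\eps$ with a small circle enclosing area $\lambda$. Every Lagrangian torus has level slabs arbitrarily close to it. It lies in one unless it is a strict local maximum of $\Psi$, see Lemma~\ref{lem:local}.

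\begin{theorem}\label{thm:main}
Let $Y_1,\dots,Y_N\subset X$ be pairwise disjoint level slabs of height $\lambda$ and of widths $\eps_1,\dots,\eps_N$. Then
\[
\lambda\,(\eps_1+\dots+\eps_N)\leqslant 16\vol(X).
\]
In particular, a level slab $Y$ of width $\eps$ and height $\lambda$ satisfies
\[
\#_P(Y)\leqslant\frac{16\vol(X)}{\lambda\eps}.
\]
\end{theorem}

A slab is a hypersurface with boundary, so it neither has nor encloses any volume. The theorem says that a level slab nevertheless packs like a set of volume $\lambda\eps$.

\begin{remark}
The closest earlier results concern tori which are large in one factor of the ambient space. Polterovich--Shelukhin \cite{PS23} bound the packing number of products of a circle with the equator of a sufficiently small sphere. Hind--Kerman \cite{HK26} show that certain product tori in a polydisk, one of whose circles encloses at least half of its factor, cannot be displaced from a specific one-parameter family of product tori. In Theorem~\ref{thm:main}, both $\lambda$ and $\eps$ may be arbitrarily small, and the tori need not be products.
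\end{remark}

\begin{remark}
We do not settle whether a \emph{single} rational torus, such as a small Clifford torus, has finite packing number. See Question~\ref{q:single}.
\end{remark}

\subsection{An area inequality}

The main ingredient is the following statement, in which $\mu$ denotes the Maslov index. A \emph{link} is a finite union of disjoint Lagrangian tori.

\begin{theorem}\label{thm:area}
Let $\LL=L_1\sqcup\dots\sqcup L_k\subset X$ be a link and let $\lambda=\min_i\Psi(L_i)$. Let $S\subset X$ be a compact embedded symplectic surface with $S\cap\LL=\partial S$, whose boundary components are non-contractible in $\LL$. Then
\[
\int_S\omega\ \geqslant\ \frac{\lambda}{2}\,\mu(S).
\]
\end{theorem}

Equality holds for a smallest disk. What matters for us is that there is no error term depending on the genus, on the boundary, or on the number of tori. The theorem is a Lagrangian analogue of Mori's cone theorem, with Maslov two disks in the role of extremal rational curves.

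\subsection{Methods of proof}

To prove Theorem~\ref{thm:area}, we make $S$ holomorphic and push it towards the link until it breaks, in the spirit of Mori's bend-and-break and of McDuff's work \cite{McD90} on ruled surfaces. In positive genus, such a deformation could get stuck at a curve with cusps. We exclude this by adapting Shevchishin's saddle point argument \cite{She00}. Double covers then show that only planes can be extremal.

For Theorem~\ref{thm:main}, we fill the slabs by disjoint families of smallest disks, building on Dimitroglou Rizell--Goodman--Ivrii \cite{DGI16}. The resulting regions may have arbitrarily small volume. However, point constraints on the disks force a closed curve of degree $d$ to cross these regions in a number of sheets proportional to $\lambda d$. We cut these sheets out and attach the loose ends to the tori. Theorem~\ref{thm:area}, applied to the remaining surface, shows that every sheet costs at least the width of its slab.

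\subsection{Application: Poincar\'e recurrence}

\begin{corollary}\label{cor:rec}
Let $Y=\bigcup_sL_s$ be a level slab of width $\eps$ and height $\lambda$, and put $M=16\vol(X)/(\lambda\eps)$. For every symplectomorphism $\varphi$ of $X$, the set
\[
\{n\geqslant1\mid \varphi^n(L_s)\cap L_t\neq\varnothing\text{ for some }s,t\in[0,\eps]\}
\]
contains an integer $n\leqslant M$, has bounded gaps, and has lower density at least $1/M$.
\end{corollary}

This also applies in the ball $B^4(R)$ of capacity $R$, which we include in $\CP^2$ with lines of area $2R$. Write $S^1(a)\subset\C$ for the circle enclosing area $a$. For $a\leqslant b$ and $a+b+\eps<R$, the tori $S^1(b+s)\times S^1(a)$ with $s\in[0,\eps]$ form a level slab of height $a$. It returns within $32R^2/(a\eps)$ iterations of any compactly supported Hamiltonian diffeomorphism of the ball.

\subsection{Application: Weinstein neighbourhoods}

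Given a Weinstein chart of a torus $L$, let $U_\eps=\{|p|\leqslant\eps\}$. Volume bounds its packing number and its first return time by $C/\eps^2$. Symplectic rigidity gains a full power of $\eps$.

\begin{corollary}\label{cor:nbhd}
For every Lagrangian torus $L\subset X$ and every Weinstein chart of $L$, there is $C>0$ such that $\#_P(U_\eps)\leqslant C/\eps$ for all small $\eps>0$.
\end{corollary}

\subsection{Application: Split tori}

Following \cite{BK25}, let $X_\alpha$ be the product of spheres of areas $2\alpha+2$ and $2\alpha$, and let $T(x,y)$ be the fibre over an interior point of its moment polytope $[-1-\alpha,1+\alpha]\times[-\alpha,\alpha]$. For $0\leqslant y<\alpha$ and a closed interval $I\subset[-1-y,1+y]$, put $Y(I,y)=\bigcup_{x\in I}T(x,y)$.

\begin{corollary}\label{cor:split}
We have
\[
\#_P(Y(I,y))\leqslant\frac{64\,\alpha(1+\alpha)}{(\alpha-y)\,|I|}.
\]
If $y$ is irrational, then there are arbitrarily short intervals $I$ with $\#_P(Y(I,y))\geqslant1/|I|$.
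\end{corollary}

Thus the dependence on $\eps$ in Theorem~\ref{thm:main} is optimal, and it is attained by the billiards of \cite{BK25}.

\subsection{Structure of the paper}

Section~\ref{sec:area} proves Theorem~\ref{thm:area}. In Section~\ref{sec:fill} we fill slabs by disks, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. The corollaries are derived in Section~\ref{sec:appl}, and Section~\ref{sec:questions} collects some questions.

\section{The area inequality}\label{sec:area}

\subsection{Preparations}

Let $\LL$ be a link with a fixed Weinstein chart around each component. A tame almost complex structure $J$ on $X\setminus\LL$ is \emph{$r$-adapted} if $J\partial_{q_i}=-|p|\,\partial_{p_i}$ on $\{0<|p|\leqslant r\}$. It is \emph{adapted} if this holds for some $r>0$. This is the setting of \cite{CM18,DGI16}.

A \emph{curve} is a non-constant finite energy $J$-holomorphic map $u$ from a connected closed Riemann surface with finitely many punctures, possibly none, to $X\setminus\LL$. An \emph{orbit} is an oriented simple closed geodesic of $\LL$, viewed as a Reeb orbit. Each end of $u$ is asymptotic to a cover of an orbit, and we say that it lies on this orbit. The curve defines a class in $H_2(X,\LL)$. We write
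\begin{itemize}
\item $\omega(u)$ for its area and $c(u)=\mu(u)/2\in\Z$ for half its Maslov index,
\item $\ell(u)$ for the total length of its ends, counted with multiplicity,
\item $g(u)$ for its genus and $\chi(u)$ for the Euler characteristic of its punctured domain.
\end{itemize}
By Stokes' theorem, $r\ell(u)\leqslant\omega(u)$. A curve with $c=1$ is simple. It is not closed, since $c_1(X)$ is divisible by two or three. We use four standard facts.

\smallskip\noindent
\textbf{(F1) Compactness} \cite{BEHWZ}. Let $J_n\to J$ be $r$-adapted, and let $u_n$ be $J_n$-curves of bounded area and genus. A subsequence converges to a holomorphic building. Its non-constant components $v_j$ in $X\setminus\LL$, called \emph{top components}, satisfy
\[
\sum_j[v_j]=[u_n],\qquad\sum_j\chi(v_j)\geqslant\chi(u_n),\qquad\sum_j\ell(v_j)\geqslant\ell(u_n)
\]
for large $n$. The second relation holds because no closed geodesic is contractible, so that the lower levels contain no planes. If the third relation is an equality, then the lower levels consist of covers of trivial cylinders. If the last two are both equalities, then the limit is a single curve of the same topological type. The first two relations also hold for limits under neck stretching along some components of $\LL$.

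\smallskip\noindent
\textbf{(F2) Automatic transversality} \cite{Wen10}. If the orbits of the ends are fixed, then the expected dimension at $u$ is $2c(u)+2g(u)-2$, and all ends are odd. Hence an immersed curve with $c(u)\geqslant1$ is regular, whether it is simple or not. If $c(u)\geqslant2$, then it remains regular when one point constraint is imposed.

\smallskip\noindent
\textbf{(F3) Generic transversality.} Every curve leaves the region $\{|p|\leqslant r\}$ on which $J$ is prescribed. So the universal moduli space of simple curves with fixed ends is a Banach manifold, and the evaluation of holomorphic jets at finitely many distinct points is a submersion on it. See \cite[Section~6]{CM07} and \cite[Appendix~A]{Wen23}; these arguments are unaffected by punctures. In particular, a simple curve becomes immersed after a small perturbation of the pair $(u,J)$.

\smallskip\noindent
\textbf{(F4) Straightening.} A surface $S$ as in Theorem~\ref{thm:area} can be deformed, within its relative homology class, to a union of curves for an adapted $J$. Indeed, a Hamiltonian isotopy preserving $\LL$ turns $\partial S$ into a union of geodesics. Near each of them, $S$ is the graph of an $\R^2$-valued function $f$ over the standard half-cylinder, with $f=0$ on the boundary. The graph is symplectic where $1+\det df>0$. If we cut $f$ off at distance $\eta$ from the boundary, then the determinant is $O(\eta)$ there. The new surface is therefore symplectic, embedded and standard near $\LL$, and we choose $J$ to preserve its tangent planes.

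\subsection{Deforming curves with cusps}

Let $\Gamma$ be a finite set of orbits. An \emph{escape path} is an embedded path $\gamma\colon(-1,\infty)\to X\setminus\LL$ which, for $t\to\infty$, runs into $\LL$ along a ray in a cotangent fibre whose base point does not lie on an orbit in $\Gamma$.

\begin{lemma}\label{lem:push}
Given $\Gamma$ and $\gamma$, the following holds for generic $r$-adapted $J$.
\begin{enumerate}
\item No genus zero curve with $c=1$ and ends on $\Gamma$ meets $\gamma$.
\item Let $u$ be a curve through $\gamma(t_0)$ with $c(u)\geqslant2$ and ends on $\Gamma$. Assume that $u$ is simple or an unbranched cover of a simple curve. Then there are curves arbitrarily close to $u$, with the same ends, passing through points $\gamma(t)$ with $t>t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves in (1) are simple and rigid, so (1) is a dimension count. For (2), let $v$ be the simple curve underlying $u$. If $v$ is immersed, then so is $u$, and (F2) applies. Assume that $v$ is not immersed.

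For generic $J$, the triples $(t,v',z)$, where $v'$ is a deformation of $v$ with the same ends and $v'(z)=\gamma(t)$, form a manifold $\mathcal M$ of dimension $n=2c(v)+2g(v)-3$. Unbranched covers deform along with $v$. It therefore suffices to show that the function $t$ on $\mathcal M$ has no local maximum at $(t_0,v,z)$. We may assume that this is a critical point.

\emph{Step 1: The obstruction.} Let $k_j\geqslant1$ be the orders of the zeros $z_j$ of $dv$. The image of $dv$ extends over these zeros to a complex line bundle in $v^*TX$. Let $\mathcal N$ be the quotient bundle. The linearized equation induces a Cauchy--Riemann operator $\mathbf D$ on the sections of $\mathcal N$ which decay at the ends and vanish at $z$. Its index is $n-1-2\sum k_j$, and its cokernel is that of the full linearized problem with $t$ fixed \cite[Section~3]{Wen10}.

At a critical point of $t$, this cokernel is non-zero. Thus there is a non-zero $(1,0)$-form $\psi$ with values in $\mathcal N^*$ which solves the adjoint equation and has at most a simple pole at $z$. If $\mathbf D\xi=0$ on an open set, then the one-form $\re\psi(\xi)$ is closed there.

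\emph{Step 2: For generic $J$, every $z_j$ is an ordinary cusp, $z_j\neq z$, and $\psi(z_j)\neq0$.} By an ordinary cusp we mean that, in suitable local coordinates with $J=i$ at the origin,
\begin{equation}\label{eq:cusp}
v(\zeta)=\bigl(\zeta^2+O(|\zeta|^3),\ b\,\zeta^3+O(|\zeta|^4)\bigr),\qquad b\neq0.
\end{equation}
When $k_j=1$, the Taylor polynomial of $v$ is holomorphic up to degree three, so \eqref{eq:cusp} holds for some $b\in\C$.

By (F3), prescribing the orders $k_j$ defines a submanifold of codimension $\sum(4k_j-2)$ in the universal version of $\mathcal M$. Over this submanifold, consider the non-zero solutions $\psi$ of the adjoint equation, up to real scaling. This equation is cut out transversally. Indeed, an element of its cokernel is a non-zero solution $\xi$ of $\mathbf D\xi=0$, and both $\xi$ and $\psi$ have isolated zeros. Variations of $J$ which vanish along $v$ change $\mathbf D$ by an arbitrary complex antilinear bundle map supported near an injective point outside $\{|p|\leqslant r\}$, compare \cite[Section~6]{Wen23}. Some such variation pairs non-trivially with $\xi$ and $\psi$. The same argument applies if we require $\psi(z_j)=0$, in which case $\xi$ may have a pole at $z_j$.

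By the Sard--Smale theorem, for generic $J$ the resulting space is a manifold of dimension
\[
n-\sum(4k_j-2)-\Bigl(n-1-2\sum k_j\Bigr)-1=-2\sum(k_j-1).
\]
Hence all $k_j$ are equal to one. Each of the further conditions $b=0$, $z_j=z$ and $\psi(z_j)=0$ lowers the dimension by two, so none of them occurs.

\emph{Step 3: The second derivative of $t$.} Work near $z_1$ in the coordinate $\zeta$. For $a\in\C$, let $V$ be a vector field on the complement of $z_1$ which equals $a/\zeta$ near $z_1$ and vanishes outside a small disk not containing $z$. The section $dv(V)$ is bounded. Together with the Lie derivative along $V$ of the complex structure of the domain, which vanishes near $z_1$, it solves the linearized equation away from $z_1$. The singularity is removable, so we obtain a tangent vector to $\mathcal M$. Choose a path $(t_s,v_s)$ of parametrized solutions with this derivative and with $v_s(z)=\gamma(t_s)$. Then $\dot t_0=0$.

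Let $\phi_s$ be the local flow of $V$. Away from $z_1$, the paths $v_s$ and $v\circ\phi_s$ both consist of holomorphic maps, and they agree to first order, as do the complex structures on their domains. The difference of their second derivatives therefore solves the linearized equation. Its normal part $\xi$ satisfies $\mathbf D\xi=0$ away from $z_1$ and decays at the ends. Moreover, $\xi(z)$ is $\ddot t_0$ times the normal part of $\gamma'(t_0)$.

Near $z_1$, the section $\xi$ differs by a bounded term from the normal part of $-d^2v(V,V)$. By \eqref{eq:cusp}, the tangent plane at $\zeta$ has slope $\frac32b\zeta+O(|\zeta|^2)$. Hence
\[
\xi(\zeta)=-\Bigl(6b\zeta-\tfrac32b\zeta\cdot2\Bigr)\frac{a^2}{\zeta^2}+O(1)=-\frac{3ba^2}{\zeta}+O(1).
\]
The integrals of the closed form $\re\psi(\xi)$ over small circles around $z$ and $z_1$ add up to zero. Writing $\psi(z_1)=\psi_1\,d\zeta$, we get
\[
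\kappa\,\ddot t_0=\re\bigl(6\pi i\,\psi_1b\,a^2\bigr)
\]
for a real constant $\kappa$ independent of $a$. By Step 2, the right-hand side takes both signs as $a$ varies. Thus $\ddot t_0>0$ for some $a$, and $t$ has no local maximum.
\end{proof}

\subsection{Reduction to planes}

\begin{proposition}\label{prop:plane}
Let $K$ be a compact set of $r$-adapted structures, and let $u_0$ be a curve with $c(u_0)\geqslant1$ for some element of $K$. Then some element of $K$ admits a plane $v$ with
\[
c(v)=1,\qquad\omega(v)\leqslant\frac{\omega(u_0)}{c(u_0)},
\]
and such that $\ell(v)\geqslant\ell(u_0)/c(u_0)$ in the case of equality.
\end{proposition}

\begin{proof}
For small $\delta>0$, put
\[
E(u)=\omega(u)-\delta\,\ell(u)-\delta^2\chi(u).
\]
For $J$ near $K$, areas of curves are bounded away from zero, $r\ell\leqslant\omega$ and $\chi\leqslant2$. So $E$ is positive, and a bound on $E$ bounds area and genus. By (F1), the sum of $E$ over the top components drops strictly whenever a sequence of curves degenerates. If $u$ is an $m$-fold cover of $v$, then $E(u)\geqslant mE(v)$, with equality exactly for unbranched covers.

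Consider the curves with $c\geqslant1$ and $E\leqslant2E(u_0)$. For $J\in K$, they realize finitely many values of $E/c$. Let $e>0$ be the smallest one. By (F1), there is an open neighbourhood $\mathcal U$ of $K$ on which no smaller value occurs. Call a curve for $J\in\mathcal U$ \emph{extremal} if $E=ec\leqslant2E(u_0)$. A sequence of extremal $J$-curves cannot degenerate, since some top component of the limit would have $c\geqslant1$ and $E/c<e$. Likewise, an extremal curve is simple or an unbranched cover of a simple curve.

We claim that every extremal curve has $c=1$. Suppose that $u$ is extremal with $c(u)\geqslant2$. By (F3) we may assume that it is immersed. Let $\Gamma$ be the set of its orbits, and choose an escape path with $\gamma(0)$ on $u$. By (F2), we may also assume that $J\in\mathcal U$ is generic in the sense of Lemma~\ref{lem:push}. Consider the non-empty set of $t\geqslant0$ for which $\gamma(t)$ lies on an extremal $J$-curve with $c\geqslant2$ and ends on $\Gamma$. These curves form a compact space. So the set is closed, and it is bounded because $\gamma$ eventually stays away from the trivial cylinders over $\Gamma$. Its maximum contradicts Lemma~\ref{lem:push}(2).

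Now let $v$ be extremal for an element of $K$. Then $E(v)=e\leqslant E(u_0)$, so a connected unbranched double cover of $v$ would be extremal with $c=2$. Hence the domain of $v$ is simply connected. As $v$ is not closed, it is a plane. It satisfies $E(v)\leqslant E(u_0)/c(u_0)$. For $\delta\to0$, the pairs $(\omega(v),\ell(v))$ range over a finite set, and one that occurs for arbitrarily small $\delta$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:m}
For a Lagrangian torus $L$, the least area $m(L)$ of a plane with $c=1$ in $X\setminus L$ exists and is independent of the adapted structure. For a link $\LL$ and $\lambda=\min_im(L_i)$, every curve in $X\setminus\LL$ satisfies
\begin{equation}\label{eq:ineq}
\omega(u)\geqslant\lambda\,c(u).
\end{equation}
\end{corollary}

\begin{proof}
Let $J$ be adapted to $L$. Stretch the neck and take a limit of holomorphic spheres with $c_1>0$, which exist by \cite{Gro85}. Some top component has $c\geqslant1$. By Proposition~\ref{prop:plane} there is a $J$-plane with $c=1$. Let $m(J)$ be the least area of such a plane.

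We show that $m(J_1)\leqslant m(J_0)$ for any two adapted structures. By (F3) and (F2), some generic $J_0'$ near $J_0$ has a plane with $c=1$ and area $m(J_0)$. Join $J_0'$ by a generic path to a generic $J_1'$ near $J_1$. Among all planes with $c=1$ along this path, consider those of least area $m'$. By Proposition~\ref{prop:plane}, all curves along the path satisfy $\omega\geqslant m'c$. Hence a limit of such planes has a single top component, and this is a plane because $\chi\geqslant1$.

These planes therefore form a compact surface, in which only finitely many are not immersed. On each of its components, recording the path parameter and the orbit gives a map to $[0,1]\times S^1$. By (F2), it is a local diffeomorphism at immersed planes. So the number of preimages is constant and positive outside a finite set, and $m(J_1')\leqslant m'\leqslant m(J_0)$. Letting $J_1'\to J_1$, we obtain $m(J_1)\leqslant m(J_0)$ from (F1) and Proposition~\ref{prop:plane}.

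Finally, a plane in $X\setminus\LL$ asymptotic to $L_i$ is holomorphic for a structure adapted to $L_i$ alone. So \eqref{eq:ineq} follows from Proposition~\ref{prop:plane}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $J$ be adapted to $L$, and let $B\subset H_1(L)\setminus\{0\}$ be the finite set of boundary classes of the $J$-planes with $c=1$ and area $m(L)$. For small $\xi\in\R^2$, the torus $L_\xi=\{p=\xi\}$ satisfies
\[
m(L_\xi)=m(L)+\min_{\beta\in B}\langle\xi,\beta\rangle.
\]
\end{lemma}

\begin{proof}
Push $J$ forward by a $C^1$-small diffeomorphism which is the translation by $\xi$ near $L$. The result is adapted to $L_\xi$ and has the same planes. Their areas change by $\langle\xi,\partial v\rangle$. Since $|\partial v|\leqslant\omega(v)/r$ and the areas of planes are discrete, only planes of area $m(L)$ compete for the minimum when $\xi$ is small.
\end{proof}

\subsection{Minimal planes}

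Let $\LL$ and $\lambda$ be as in Corollary~\ref{cor:m}. Consider the planes with $c=1$ and area $\lambda$, for all adapted $J$, and assume that there are some. Lemma~\ref{lem:local} bounds their lengths independently of $J$. Let $\ell_0$ be the largest length, and call such a plane \emph{minimal} if its length is $\ell_0$. By Proposition~\ref{prop:plane},
\begin{equation}\label{eq:length}
\omega(u)=\lambda c(u)\quad\Longrightarrow\quad\ell(u)\leqslant\ell_0\,c(u).
\end{equation}

\begin{lemma}\label{lem:minimal}
For every adapted $J$, minimal planes are embedded and have simply covered ends. Distinct minimal planes are disjoint and have distinct orbits.
\end{lemma}

\begin{proof}
Suppose that two distinct minimal planes intersect. Intersections persist under perturbation, so by (F3) and (F2) we may assume that the planes are immersed, transverse, and have distinct orbits. Let $\Gamma$ consist of these two orbits. Gluing at one intersection point gives a simple cylinder with $c=2$, area $2\lambda$ and length $2\ell_0$. As before, we may assume that it passes through the point $\gamma(0)$ of an escape path and that $J$ is generic.

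Take a sequence of cylinders with the same class and ends through points $\gamma(t_n)$, where $t_n$ tends to the supremum of all possible values. By \eqref{eq:ineq}, every top component of the limit has $\omega=\lambda c$, and in particular $c\geqslant1$. By \eqref{eq:length} and (F1), their total length is $2\ell_0$. Hence the lower levels cover trivial cylinders over $\Gamma$. It follows that all top components have ends on $\Gamma$ and that $t_n$ has a finite limit $t_*$.

By Lemma~\ref{lem:push}(1), the component through $\gamma(t_*)$ is neither a curve with $c=1$ nor a cover of one. So it is simple with $c=2$, and it is the only top component. It has $\chi\geqslant0$ and ends on both orbits, so it is a cylinder of the same kind. This contradicts Lemma~\ref{lem:push}(2). Thus distinct minimal planes are disjoint.

An immersed minimal plane moves in a family in which its orbit varies, by (F2). If it had a double point, it would intersect its neighbours. If a minimal plane had a critical point, then a nearby immersed one would have a double point \cite{McD91}. So minimal planes are embedded.

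Finally, suppose that two sheets of minimal planes converge to the same orbit, either as parts of a multiple end or as ends of distinct planes. Their difference is governed by a decaying eigenfunction of the asymptotic operator \cite{Sie08}. Since the ends are odd, it has non-zero winding with respect to the framing given by the neighbouring orbits. Now move one of the planes slightly to a neighbouring orbit. The winding of the difference is unchanged on a fixed cross-section and becomes zero further along the end. So the planes intersect, which is impossible.
\end{proof}

Suppose that some minimal plane is asymptotic to $L_i$. As in the proof of Corollary~\ref{cor:m}, its moduli space is compact. By (F2) and Lemma~\ref{lem:minimal}, it consists of one plane for each parallel orbit. The normal sections generating this family have no zeros \cite{Wen10}, so the planes foliate an embedded hypersurface. They converge exponentially to the standard half-cylinders, and we can cut off their ends to make them standard near $L_i$, as in \cite[Section~5]{DGI16}. The result is an embedded solid torus with boundary $L_i$, foliated by symplectic disks. We call it a \emph{minimal solid torus}.

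\begin{proof}[Proof of Theorem~\ref{thm:area}]
For a single torus $L$, a leaf of a minimal solid torus is an embedded symplectic disk of Maslov index two and area $m(L)$. Conversely, any disk as in the definition of $\Psi$ has non-contractible boundary, since $X$ has no class with $c_1=1$. By (F4), its area is at least $m(L)$. Hence $\Psi(L)$ exists and equals $m(L)$. The theorem now follows from (F4) and \eqref{eq:ineq}.
\end{proof}

\section{Filling slabs by disks}\label{sec:fill}

Call a level slab of height $\lambda$ \emph{regular} if $\Psi=\lambda+p_2$ for the tori $\{p=\mathrm{const}\}$ near it.

It suffices to prove Theorem~\ref{thm:main} for regular slabs. Indeed, at an interior torus of a level slab, the set $B$ in Lemma~\ref{lem:local} consists of multiples of $(0,1)$. So near a slightly shorter slab, $\Psi$ depends only on $p_2$, and it decreases linearly on at least one side. On that side all smallest planes have the same boundary class, which is primitive by Lemma~\ref{lem:minimal}. After possibly changing the signs of $q_2$ and $p_2$, we thus have $\Psi=\lambda+p_2$ for small $p_2<0$. Moving all slabs to the same small negative value of $p_2$ makes them regular. This keeps them disjoint and changes their widths and their common height arbitrarily little.

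\begin{proposition}\label{prop:fill}
Let $Y_1,\dots,Y_N$ be disjoint regular level slabs of height $\lambda$, and put $Z_i=S^1\times[0,\eps_i]$. There are disjoint compact regions $W_i\cong Z_i\times D^2$ in $X$ with $Y_i=Z_i\times\partial D^2$, such that
\begin{enumerate}
\item the fibres of the projection $\pi_i\colon W_i\to Z_i$ are symplectic disks of area $\lambda$ and Maslov index two;
\item near $Y_i$, we have $W_i=\{0\leqslant p_1\leqslant\eps_i,\ p_2\leqslant0\}$ and $\pi_i=(q_1,p_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All links in this proof consist of tori in the slabs. By regularity and Lemma~\ref{lem:local}, every plane with $c=1$ and area $\lambda$ has boundary class $(0,1)$, and so it is minimal. Its standard end is a \emph{vertical} half-cylinder, on which $q_1,p_1$ are constant and $p_2<0$.

\emph{Step 1: One solid torus for each slab.} Let $\LL_0$ consist of the tori $\{p=0\}$ of all slabs. For each $i$, take planes with $c=1$ and area $\lambda$ for the $i$-th torus, and stretch the neck along the other tori. By \eqref{eq:ineq}, the limit has a single top component. It has $\chi\geqslant1$, so it is a minimal plane in $X\setminus\LL_0$. By Lemma~\ref{lem:minimal}, we obtain disjoint minimal solid tori for all components of $\LL_0$.

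\emph{Step 2: Opening up.} For $s\in(0,1]$, let $Y_i^s\subset Y_i$ be the part with $p_1\leqslant s\eps_i$, and let $\LL_s$ consist of the $2N$ boundary tori of these slabs. For small $s_0$, we can push off the solid tori of Step 1 to get disjoint solid tori for all components of $\LL_{s_0}$. They are foliated by symplectic disks and are vertical near the link. The two solid tori attached to $Y_i^{s_0}$ bound, together with this slab, a thin region diffeomorphic to $Z_i\times D^2$. These regions are disjoint.

Choose a smooth family $J_s$, $s\in[s_0,1]$, adapted to $\LL_s$, such that the disks above are $J_{s_0}$-holomorphic. We also require that the \emph{horizontal} cylinders $\{q_2=\mathrm{const}\}$ foliating the interior of $Y_i^s$ are $J_s$-holomorphic. We identify the complements of the links by diffeomorphisms which are translations near the tori. By \eqref{eq:ineq}, the space of minimal planes over $[s_0,1]$ is compact. By Lemma~\ref{lem:minimal} and (F2), the $2N$ minimal solid tori persist for all $s$ and stay embedded and disjoint.

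They also stay disjoint from the interiors of the slabs $Y_i^s$. Indeed, a minimal plane and a horizontal cylinder have orbits in different directions. Their intersection number is therefore independent of $s$, hence zero, and positivity of intersections applies. So the closed hypersurfaces formed by $Y_i^s$ and its two solid tori move by a simultaneous isotopy. At $s=1$ they bound disjoint regions $W_i\cong Z_i\times D^2$, which lie on the side $p_2\leqslant0$ of $Y_i$.

\emph{Step 3: The foliation.} Collapse the $q_2$-circles in $Y_i$. This symplectic cut turns $W_i$ into a symplectic manifold diffeomorphic to $Z_i\times S^2$. It contains $Z_i$ as a symplectic annulus, and a collar of its boundary is foliated by symplectic spheres. Choose a tame structure making this annulus and these spheres holomorphic. Their class generates the second homology, so there is no bubbling, and a sphere in this class which enters the collar is one of its leaves. By the argument of Gromov and McDuff \cite{Gro85,McD90}, the spheres in this class foliate the manifold. Each of them meets $Z_i$ once and transversally.

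Near $Z_i$, the manifold is the product of $Z_i$ with a small disk, and the leaves are graphs $z=z_0+f(z_0,w)$ over this disk. Cut $f$ off near $w=0$ by a function varying slowly in $\log|w|$. The result is still a foliation. Its new tangent planes are close to graphs of $t\,\partial_wf(z_0,0)$ with $t\in[0,1]$, and these are symplectic because $1+t^2\det\partial_wf(z_0,0)>0$. Undoing the cut gives $\pi_i$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

Let $Y_i$ and $W_i$ be as in Proposition~\ref{prop:fill}. Choose $\rho>0$ so small that the description (2) and the identity $\Psi=\lambda+p_2$ hold for $-2\rho\leqslant p_2\leqslant0$. For $\sigma\in[0,2\rho]$, let $W_i^\sigma$ be obtained from $W_i$ by removing the collar $\{-\sigma<p_2\leqslant0\}$. We give $Z_i$ the complex coordinate $p_1+iq_1$. Call a compatible almost complex structure on $X$ \emph{fibred} if all $\pi_i$ are holomorphic. Such structures exist: choose one on the fibres, and lift that of $Z_i$ to their symplectic orthogonals.

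\subsection{Cutting a closed curve}

Let $D\subset X$ be a closed embedded holomorphic curve for a fibred structure. Call a closed interval $I\subset(0,\eps_i)$ \emph{free at depth $\sigma$} if $D$ avoids the set $\{p_1\in I,\ p_2=-\sigma\}$ in $W_i$. Over $S^1\times I$, the curve $D\cap W_i^\sigma$ is then a branched cover. We denote its degree by $h(I)\geqslant0$.

\begin{lemma}\label{lem:cut}
Choose, for each $i$, finitely many disjoint intervals which are free at depth $\sigma$. Then the sum over all of them satisfies
\[
\sum_Ih(I)\,|I|\leqslant\omega(D)-(\lambda-\sigma)\,c_1(D).
\]
\end{lemma}

\begin{proof}
Discard the intervals with $h(I)=0$. Shrinking the others slightly, we may assume that there are no branch points over their endpoints. For $I=[a,b]$, let $L_a,L_b$ be the tori at $p=(a,-\sigma)$ and $p=(b,-\sigma)$. We remove the part of $D\cap W_i^\sigma$ over $I$, and attach the loose ends to $L_a$ and $L_b$ by a rapidly rotating modification, as in the construction of Poletsky disks. We describe it at $a$; the other end is symmetric.

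Put $z=p_1-a+iq_1$, and work over a thin collar $-\eta\leqslant\re z\leqslant0$ which is free and has no branch points. Each fibre of $W_i^\sigma$ is a holomorphic disk. Let $P$ be the function whose restriction to a fibre is the Blaschke product with zeros at the points of $D$, normalized to be $1$ at the boundary point $q_2=0$. It is smooth, and $|P|=1$ exactly on the boundaries of the fibres. Along $D$, its differential is complex linear on the fibre and zero on the complementary complex line $TD$. As the zeros are simple, it follows that
\[
|\bar\partial P|\leqslant C|P|.
\]
Let $\beta(\re z)\in[0,1]$ be a cut-off function equal to $0$ near $-\eta$ and to $1$ near $0$. For a large integer $k$, replace $D$ over the collar by the zero set of
\[
G=P-\beta\,e^{2\pi kz}.
\]

We claim that $|\bar\partial G|<|\partial G|$ on this set, so that it is a smooth symplectic surface \cite{Don96}. Where $\beta\neq1$, the function $G$ is $C^1$-close to $P$, and the claim is clear. Where $\beta=1$, we have $\bar\partial G=\bar\partial P$. There is $\theta>0$ such that on $\{|P|\leqslant\theta\}$ the derivative of $P$ along the fibres, which is also that of $G$, exceeds $C\theta$. On the part of the zero set with $|P|\geqslant\theta$, we have $|\partial G|\geqslant2\pi k\theta|dz|-|\partial P|$, which is large. This proves the claim.

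For $\re z<0$, the new surface lies in the interiors of the fibres. For $\re z=0$, it is the embedded multicurve $\{P=e^{2\pi ikq_1}\}$ in $L_a$. Each component of this multicurve covers the $q_1$-circle and is therefore non-contractible.

Doing this at all endpoints gives a surface $S$ as in Theorem~\ref{thm:area}, for a link all of whose components have $\Psi=\lambda-\sigma$. The difference $D-S$ is a sum of classes in the groups $H_2(W_i^\sigma,L_a\cup L_b)$, one for each interval. Such a group is generated by two fibre disks, with area $\lambda-\sigma$ and $c=1$, and by a horizontal annulus, with area $|I|$ and $c=0$. The coefficient of the annulus is $h(I)$. Hence
\[
\omega(D)-(\lambda-\sigma)c_1(D)-\sum_Ih(I)\,|I|=\omega(S)-(\lambda-\sigma)c(S)\geqslant0.\qedhere
\]
\end{proof}

\subsection{A closed curve with many sheets}

We use the following consequence of Taubes' theorem and the wall crossing formula \cite{Tau00,LL95}, see also \cite{McD97}. Let $A\in H_2(X;\Z)$ have positive degree, respectively positive bidegree, and put
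\[
n(A)=\tfrac12\bigl(A\cdot A+c_1(A)\bigr).
\]
For a generic compatible structure and $n(A)$ generic points, there is an embedded holomorphic curve in the class $A$ through these points. No closed curve is contained in $\bigcup W_i$, so it is enough to perturb the structure outside this set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=\sum\eps_i$ and $\lambda'=\lambda-2\rho$. Choose classes $A=A_d$ such that $A_d/d$ converges to the Poincar\'e dual of $[\omega]$ as $d\to\infty$. Define
\[
w_i=\left\lceil\frac{2\,\omega(A)\,\eps_i}{\lambda'\eps}\right\rceil,\qquad h=\left\lfloor\frac{n(A)}{\sum w_i}\right\rfloor .
\]
Then
\begin{equation}\label{eq:asympt}
\frac{\omega(A)}d\to2\vol(X),\qquad\frac hd\to\frac{\lambda'}4 .
\end{equation}
Fix a large $d$. In $W_i^{2\rho}$, mark $w_i$ interior fibres, and mark $h$ interior points on each of them.

For $\tau\to\infty$, choose generic fibred structures $J_\tau$ which are independent of $\tau$ on $W_i^{2\rho}$, and for which
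\[
z_1=p_1+iq_1,\qquad z_2=\tau p_2+iq_2
\]
are holomorphic coordinates on the collars $\{-\rho\leqslant p_2\leqslant0\}$. Let $D_\tau$ be an embedded $J_\tau$-curve in the class $A$ passing within distance $1/\tau$ of all marked points.

\emph{Step 1: Many sheets somewhere.} On the interior of $W_i^{2\rho}$, a subsequence of $D_\tau$ converges, as currents and as sets, to a holomorphic subvariety $D_\infty$ through the marked points \cite[Proposition~3.3]{Tau98}. Call $i$ \emph{bad} if $D_\infty$ contains all $w_i$ marked fibres, and \emph{good} otherwise. Each marked fibre has area $\lambda'$, so $\sum_{\mathrm{bad}}w_i\lambda'\leqslant\omega(A)$. By the choice of $w_i$,
\begin{equation}\label{eq:good}
\sum_{i\text{ good}}\eps_i\geqslant\frac\eps2 .
\end{equation}
If $i$ is good, then some marked fibre has $h$ isolated intersections with $D_\infty$. They are positive and hence stable. So there is a non-empty open set $O_i\subset Z_i$, independent of $\tau$, such that for large $\tau$ the curve $D_\tau$ meets every fibre of $W_i^{2\rho}$ over $O_i$ in at least $h$ points.

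\emph{Step 2: Almost everything is free.} Let $l(\sigma)$ be the total length, summed over $i$, of the projection to $Z_i$ of $D_\tau\cap\{p_2=-\sigma\}$. In a local holomorphic coordinate on $D_\tau$, the area density in the collars is $|z_1'|^2+\tau^{-1}|z_2'|^2$. By the coarea formula,
\[
\int_0^\rho l(\sigma)\,d\sigma=\frac1\tau\int|z_1'|\,|z_2'|\leqslant\frac{\omega(A)}{2\sqrt\tau}.
\]
We can therefore choose depths $\sigma=\sigma_\tau\in(0,\rho)$, regular for $D_\tau$, with $l(\sigma_\tau)\to0$. The projections at this depth have compact images in the $p_1$-interval and in the $q_1$-circle, and the measures of these images tend to zero. Hence each slab contains finitely many disjoint free intervals of total length $\eps_i-o(1)$.

\emph{Step 3: Many sheets everywhere.} For large $\tau$, some segment $\{q_1=\mathrm{const}\}$ across $Z_i$ avoids the projection. The degree of $D_\tau\cap W_i^\sigma$ is constant along this segment, so all free intervals of the $i$-th slab have the same degree. If $i$ is good, then for large $\tau$ the annulus over one of them meets $O_i$. Their common degree is then at least $h$.

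We apply Lemma~\ref{lem:cut} and let $\tau\to\infty$. Together with \eqref{eq:good} and $c_1(A)>0$, this gives
\[
\frac{h\,\eps}2\leqslant\omega(A).
\]
By \eqref{eq:asympt}, letting $d\to\infty$ yields $\lambda'\eps\leqslant16\vol(X)$. Finally, let $\rho\to0$.
\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
Symplectomorphisms map level slabs to level slabs of the same width and height. Let $\mathcal R=\{n\in\Z\mid\varphi^n(Y)\cap Y\neq\varnothing\}$, a symmetric set containing $0$. By Theorem~\ref{thm:main}, a set of integers whose non-zero differences avoid $\mathcal R$ has at most $M$ elements. Applying this to $\{0,\dots,\lfloor M\rfloor\}$ gives the first claim. If $F$ is a maximal such set, then $F+\mathcal R=\Z$, which gives the other two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nbhd}]
By Lemma~\ref{lem:local}, there is an open cone in $\R^2$ on which $\xi\mapsto\Psi(L_\xi)$ is affine near the origin, with non-zero integral gradient. Its level lines have rational slope. After an integral change of coordinates, they show that $U_\eps$ contains a level slab of width at least $c\eps$ and height at least $\Psi(L)/2$, with $c>0$ independent of $\eps$. Now apply Theorem~\ref{thm:main}.
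\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Let $L$ be a toric fibre with integral affine distances $a_j$ to the facets. Choose an adapted structure making the toric divisors $\Delta_j$ holomorphic. Every curve has
\[
\omega(u)=\sum a_j\,(u\cdot\Delta_j),\qquad c(u)=\sum u\cdot\Delta_j,
\]
with non-negative intersection numbers. So $\Psi(L)\geqslant\min a_j$, and the standard disk to the nearest facet gives equality. Hence $Y(I,y)$ is a level slab of width $|I|$ and height $\alpha-y$. Since $\vol(X_\alpha)=4\alpha(1+\alpha)$, the upper bound follows.

For the lower bound, let $F\colon\R\to[-1-y,1+y]$ be the map which folds the line at the odd multiples of $1+y$. The thickened symmetric probes of \cite[Section~6]{BK25}, together with a half-turn of the second factor, realize billiard moves on whole families of tori. They give a Hamiltonian diffeomorphism mapping $Y(I,y)$ to $Y(F(I+2jy),y)$, provided that none of the intervals $I,\,I+2y,\dots,I+2jy$ contains a folding point.

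Let $y$ be irrational, and let $n$ be the denominator of a continued fraction convergent of $y/(2+2y)$. Then the points $2jy$, $0\leqslant j<n$, are more than $1/n$ apart modulo $4+4y$. The $2n-1$ points $1+y-jy$, $0\leqslant j\leqslant2n-2$, taken modulo $2+2y$, divide $(-1-y,1+y)$ into at most $2n$ intervals. Choose $I$ of length $1/n$ in the interior of one of them. The intervals $I+2jy$, $0\leqslant j<n$, then avoid the folding points and have pairwise disjoint images under $F$. Hence $\#_P(Y(I,y))\geqslant n=1/|I|$.
\end{proof}

\section{Open questions and discussion}\label{sec:questions}

For irrational tori, the width in Theorem~\ref{thm:main} cannot be sent to zero. For rational tori one may hope that it can, compare \cite{HK24,BS24}.

\begin{question}\label{q:single}
Let $L\subset X$ be a Lagrangian torus whose disk areas form a discrete subgroup of $\R$. Is $\#_P(L)$ finite?
\end{question}

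Disjoint copies of $L$ can be thickened to disjoint slabs, but with no control on their widths, so our theorem gives no bound. It does constrain infinite packings. In any family of disjoint level slabs of the same height, the widths are summable.

\begin{question}
What is the optimal constant in Theorem~\ref{thm:main}?
\end{question}

Lemma~\ref{lem:cut} involves no loss. The factor $16$ comes from the way in which the point constraints are placed.

\begin{question}
Does Theorem~\ref{thm:main} hold in every closed symplectic four-manifold? Does the $\eps$-neighbourhood of a Lagrangian torus in a closed symplectic $2n$-manifold have packing number $O(\eps^{1-n})$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem{BK25} J.~Brendel and J.~Kim, \emph{Lagrangian split tori in $S^2\times S^2$ and billiards}, arXiv:2502.03324.

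\bibitem{BS24} F.~Bro\'ci\'c and E.~Shelukhin, \emph{A counterexample to Lagrangian Poincar\'e recurrence}, arXiv:2409.14225.

\bibitem{CM07} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem{CM18} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018).

\bibitem{DGI16} G.~Dimitroglou Rizell, E.~Goodman and A.~Ivrii, \emph{Lagrangian isotopy of tori in $S^2\times S^2$ and $\CP^2$}, Geom. Funct. Anal. 26 (2016).

\bibitem{Don96} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).

\bibitem{GG18} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Hamiltonian pseudo-rotations of projective spaces}, Invent. Math. 214 (2018).

\bibitem{Gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

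\bibitem{HK24} R.~Hind and E.~Kerman, \emph{Packing Lagrangian tori}, Geom. Topol. 28 (2024).

\bibitem{HK26} R.~Hind and E.~Kerman, \emph{New constraints on Lagrangian embeddings and the shape invariant}, arXiv:2602.10291.

\bibitem{LL95} T.-J.~Li and A.~Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. 2 (1995).

\bibitem{McD90} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem{McD91} D.~McDuff, \emph{The local behaviour of holomorphic curves in almost complex 4-manifolds}, J. Differential Geom. 34 (1991).

\bibitem{McD97} D.~McDuff, \emph{Lectures on Gromov invariants for symplectic 4-manifolds}, in: Gauge Theory and Symplectic Geometry, Kluwer, 1997.

\bibitem{PS23} L.~Polterovich and E.~Shelukhin, \emph{Lagrangian configurations and Hamiltonian maps}, Compos. Math. 159 (2023).

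\bibitem{Sch24} J.~Schmitz, \emph{A counterexample to Lagrangian Poincar\'e recurrence in dimension four}, arXiv:2410.24102.

\bibitem{STV24} E.~Shelukhin, D.~Tonkonog and R.~Vianna, \emph{Geometry of symplectic flux and Lagrangian torus fibrations}, J. Topol. 17 (2024).

\bibitem{She00} V.~Shevchishin, \emph{Pseudoholomorphic curves and the symplectic isotopy problem}, arXiv:math/0010262.

\bibitem{Sie08} R.~Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{Tau98} C.~H.~Taubes, \emph{The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$}, Geom. Topol. 2 (1998).

\bibitem{Tau00} C.~H.~Taubes, \emph{Seiberg--Witten and Gromov invariants for symplectic 4-manifolds}, International Press, 2000.

\bibitem{Wen10} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010).

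\bibitem{Wen23} C.~Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023).

\end{thebibliography}

\end{document}
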